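\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lan}{lan}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Soc}{Soc}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\K}{\mathcal K}
\newcommand*{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand*{\imp}{$\,\Rightarrow\,$}

\begin{document}

\title[Annihilator locally $C^*$-algebras]{A short proof of the
structure theorem\\ for annihilator locally $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pirkovskii and Selivanov proved that the irreducible Hermitian
modules over a locally $C^*$-algebra $A$ are all projective exactly
when $A$ is a direct topological sum of elementary $C^*$-algebras,
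and they gave ten further equivalent conditions. We give a short
proof of the equivalence of all twelve. It works with one-sided
ideals and does not rely on the structure theory of dual
$C^*$-algebras. It also shows that the barrelledness assumption in one
of the conditions can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the following question.

\medskip
\emph{Over which locally $C^*$-algebras is every irreducible Hermitian
module projective?}
\medskip

For $C^*$-algebras the answer is due to Selivanov (see
\cite[Theorem~3.15]{PS}): these are the annihilator algebras. The
general case was settled by Pirkovskii and Selivanov
\cite[Theorem~3.24]{PS}. Their theorem lists twelve equivalent
conditions, among them the density of the socle, the existence of a
decomposition into elementary $C^*$-algebras, and the annihilator,
duality and complementation properties. Some of the implications had
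been obtained by Haralampidou \cite{Har05}. Related characterizations
in terms of Hilbert $C^*$-modules were given later by Sharifi
\cite{Sha}. We reprove the twelve-part theorem as Theorem~\ref{main}
below. The results of \cite{PS} on biprojective algebras are not
considered here.

The proof in \cite{PS}, the only one known to us, leads from
projectivity to the annihilator property through two-sided ideals.
The socle is shown to be dense, and the algebra is decomposed into
minimal closed ideals. These are identified by an analysis of quotient
topologies together with the structure theorem for $C^*$-algebras with
dense socle. Finally, the annihilator property of the compact operators
is transferred to the topological sum. The return to projectivity
uses the open mapping theorem for barrelled spaces.

None of these tools is needed, for three reasons. First, a proper
closed left ideal $J$ kills a non-zero vector of some irreducible
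Hermitian module. If that module is projective, the vector can be
carried into the algebra, and so $J$ has a non-zero right annihilator
(Proposition~\ref{slice}). Thus projectivity gives the annihilator
property directly. Second, the ideal generated by a minimal projection
is a union of matrix algebras, so all the $C^*$-seminorms on it can be
written down (Lemma~\ref{elem}). This yields the elementary summands.
Third, a one-line estimate replaces the open mapping theorem
(Proposition~\ref{proj}). It applies to all irreducible topological
modules, barrelled or not, and so adds a thirteenth condition to the
list.

No result of \cite{PS} is assumed. The steps that we share with that
paper and with the classical theory are proved in full, and are
credited in Remark~\ref{credit}.

\section{Preliminaries}

The terminology is that of \cite{PS}. Throughout, $A$ is a
\emph{locally $C^*$-algebra}, that is, a complete Hausdorff complex
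topological $*$-algebra whose topology is given by the directed set
$P$ of its continuous $C^*$-seminorms. Note that $a^*a=0$ forces $a=0$.
The involution interchanges closed left and closed right ideals, so
the right-handed half of each statement below follows from the
left-handed half.

For $S\subset A$ put $\lan(S)=\{a: aS=0\}$ and $\ran(S)=\{a: Sa=0\}$.
Then $\lan(A)=\ran(A)=0$. For a left ideal $J$ we write
\[
J^\perp=(\ran(J))^*=\{c\in A: Jc^*=0\}.
\]
This is a closed left ideal, and straight from the definition we have
\begin{equation}\label{perp}
J\cap J^\perp=0,\qquad J\subset J^{\perp\perp}=\lan(\ran(J)).
\end{equation}
A left ideal is \emph{modular} if it contains
$A(1-u)=\{a-au: a\in A\}$ for some $u\in A$.

The following four properties are each to be read together with their
right-handed counterparts. The algebra $A$ is
\begin{itemize}
\item an \emph{annihilator algebra} if $\ran(J)\ne0$ for each proper
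closed left ideal $J$;
\item a \emph{topologically modular annihilator algebra} if
$\ran(M)\neq0$ for each closed modular maximal left ideal $M$;
\item \emph{dual} if $\lan(\ran(J))=J$ for each closed left ideal $J$;
\item \emph{complemented} if the set of closed left ideals has an
inclusion-reversing involution $J\mapsto J^q$ with $J\cap J^q=0$ and
$J+J^q=A$.
\end{itemize}
Dropping the requirement $J+J^q=A$ and the right-handed counterpart
from the last definition gives the \emph{left quasi-complemented}
algebras.

A non-zero idempotent $e$ is \emph{minimal} if $eAe$ is a division
algebra. If also $e=e^*$, it is a \emph{minimal projection}. The
\emph{socle} $\Soc(A)$ is the sum of the minimal left ideals. The
\emph{topological sum} of a family of closed ideals is the closure of
their sum. It is \emph{direct} if each member has zero intersection
with the topological sum of the others. An \emph{elementary}
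$C^*$-algebra is the algebra $\K(H)$ of compact operators on a Hilbert
space $H$.

A \emph{topological module} is a left $A$-module $X$ that is a complete
Hausdorff locally convex space, with jointly continuous action. It is
\emph{irreducible} if $A\cdot X\ne0$ and its only submodules, closed or
not, are $0$ and $X$. It is \emph{Hermitian} if it comes from a
continuous non-degenerate $*$-representation on a Hilbert space. It is
\emph{projective} if the map
\[
\pi\colon A_+\Ptens X\to X,\qquad a\otimes x\mapsto a\cdot x,
\]
has a right inverse that is a continuous module morphism. Here $A_+$ is
the unitization, $\Ptens$ is the completed projective tensor product,
and $A$ acts on the first factor.

We quote three general facts, none of which concerns annihilator
algebras or projectivity.
\begin{itemize}
\item[(F1)] For $p\in P$, the algebra $A_p=A/\Ker p$ is complete in the
norm induced by $p$, and so is a $C^*$-algebra
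(\cite{Apo}, \cite[Corollary~1.2.8]{Phi}).
\item[(F2)] For each proper closed left ideal of a $C^*$-algebra there
is a pure state $f$ with $f(b^*b)=0$ for all $b$ in the ideal
\cite[Theorem~5.3.3]{Mur}.
\item[(F3)] The GNS representation of a pure state is algebraically
irreducible (Kadison; see \cite[Theorems~5.1.6 and 5.2.3]{Mur}).
\end{itemize}
Beyond these we use only such basic facts as the Gelfand--Mazur
theorem and the simplicity of $M_n(\CC)$ and $\K(H)$.

\begin{lemma}\label{vector}
\begin{itemize}
\item[\rm(i)] If $X$ is an irreducible topological module and
$0\ne x\in X$, then $A\cdot x=X$, and $M_x=\{a: a\cdot x=0\}$ is a
closed modular maximal left ideal.
\item[\rm(ii)] Each proper closed left ideal $J$ of $A$ is contained in
$M_\xi$ for some non-zero vector $\xi$ of an irreducible Hermitian
module.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The submodule $\{y: A\cdot y=0\}$ is proper, hence zero. So
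$A\cdot x=X$, and $M_x$ is maximal because $A/M_x\cong X$
algebraically. It is clearly closed, and it contains $A(1-u)$ whenever
$u\cdot x=x$.

(ii) Take $a\notin J$. Since $J$ is closed and $P$ is directed, there is
$p\in P$ with $\inf_{b\in J}p(a-b)>0$. Hence the closure of the image of
$J$ in the $C^*$-algebra $A_p$ is a proper left ideal. By (F2) and (F3),
it kills the cyclic vector $\xi$ of an algebraically irreducible
$*$-representation of $A_p$. Compose this representation with the
continuous surjection $A\to A_p$.
\end{proof}

\section{Annihilator locally $C^*$-algebras}

\subsection{Minimal projections}

\begin{lemma}\label{idem}
For a non-zero idempotent $e\in A$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $e$ is minimal;
\item[\rm(ii)] $eAe=\CC e$;
\item[\rm(iii)] $Ae$ is a minimal left ideal;
\item[\rm(iv)] $A(1-e)$ is a closed modular maximal left ideal.
\end{itemize}
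\end{lemma}

\begin{proof}
(i)\imp(ii) Any $p\in P$ with $p(e)\ne0$ is a norm on the division
algebra $eAe$, so the Gelfand--Mazur theorem applies.

(ii)\imp(iii) If $0\ne x\in Ae$, then $x(ex^*x)=xx^*x\ne0$. So $ex^*x$
is a non-zero multiple of $e$, and $Ax=Ae$.

(iii)\imp(i) If $0\ne y\in eAe$, then $Ay=Ae$. So $e=ay=(eae)y$ for some
$a\in A$, and every non-zero element of $eAe$ is left invertible there.

(iii)$\,\Leftrightarrow\,$(iv) The ideal $A(1-e)=\lan(\{e\})$ is closed
and modular, and $A=A(1-e)\oplus Ae$.
\end{proof}

\begin{lemma}\label{max}
Let $M$ be a modular maximal left ideal. If $\ran(M)\ne0$, or if
$A=M\oplus L$ for some left ideal $L$, then $M=A(1-e)$ for a minimal
projection $e$.
\end{lemma}

\begin{proof}
Let $A(1-u)\subset M$. Suppose that $A=M\oplus L$, and let $e$ be the
component of $u$ in $L$. Then $A(1-e)\subset M$, so $e\ne0$. Both $Me$
and $e-e^2$ lie in $M\cap L=0$. Hence $e$ is an idempotent, $M=A(1-e)$,
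and $\ran(M)\ne0$.

So in either case $M^\perp\ne0$. By \eqref{perp} and maximality,
$A=M\oplus M^\perp$, and we may take $L=M^\perp$ above. Then $Me^*=0$,
that is, $A(e^*-ee^*)=0$. Thus $e^*=ee^*$ is self-adjoint, and $e$ is
minimal by Lemma~\ref{idem}.
\end{proof}

\begin{lemma}\label{elem}
Let $e$ be a minimal projection.
\begin{itemize}
\item[\rm(i)] The formula $y^*x=\langle x,y\rangle e$ makes $Ae$ a
Hilbert space, and $p(x)=p(e)\|x\|$ for all $x\in Ae$ and $p\in P$.
\item[\rm(ii)] The closed two-sided ideal $I_e$ generated by $e$ is
topologically $*$-isomorphic to $\K(Ae)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The form is well defined because $eAe=\CC e$. Each $p(e)$ is $0$ or
$1$, and the value $1$ occurs. Passing to an $A_p$ with $p(e)=1$, we see
that $\langle x,x\rangle\ge0$, and equality forces $x^*x=0$, so $x=0$.
The $C^*$-identity gives $p(x)=p(e)\|x\|$. Thus the norm defines the
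topology of $Ae$, which is closed in $A$ and hence complete.

(ii) The span $F$ of $\{xy^*: x,y\in Ae\}=\{aeb: a,b\in A\}$ is a dense
$*$-subalgebra of $I_e$. Let $T_a$ denote left multiplication by $a$ on
$Ae$. Since $T_{xy^*}z=\langle z,y\rangle x$, the map $T$ is a
$*$-homomorphism of $F$ onto the algebra of bounded finite-rank
operators on $Ae$.

Any $a\in F$ lies in the span $D$ of the elements $x_ix_j^*$, for some
orthonormal $x_1,\dots,x_n\in Ae$. These elements are matrix units, and
$T$ identifies $D$ with $M_n(\CC)$. A $C^*$-seminorm on $M_n(\CC)$ is
either zero or the operator norm, and $p(x_1x_1^*)=p(x_1)^2=p(e)$.
Therefore
\[
p(a)=p(e)\|T_a\|\qquad(a\in F,\ p\in P).
\]
So $T$ is a topological isomorphism of $F$ onto the finite-rank
operators with the norm topology. It extends to the completions $I_e$
and $\K(Ae)$.
\end{proof}

\subsection{Projective irreducible modules}

\begin{proposition}\label{proj}
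Let $X$ be an irreducible topological module, and let $0\ne x\in X$. If
$M_x=A(1-e)$ for a minimal projection $e$, then $X$ is topologically
isomorphic to $Ae$ and is projective.
\end{proposition}

\begin{proof}
Since $A=M_x\oplus Ae$, the continuous morphism $\varphi\colon Ae\to X$,
$z\mapsto z\cdot x$, is bijective. Also $A\cdot(x-e\cdot x)=0$, so
$e\cdot x=x$ by Lemma~\ref{vector}(i). Take a continuous seminorm $r$ on
$X$ with $r(x)=1$. By joint continuity, there are $p\in P$ and a
continuous seminorm $s$ on $X$ with $r(a\cdot y)\le p(a)s(y)$ for all
$a\in A$, $y\in X$. For $z\in Ae$, Lemma~\ref{elem}(i) gives
\[
\|z\|^2=r(z^*z\cdot x)\le p(z^*)\,s(z\cdot x)\le\|z\|\,s(\varphi(z)).
\]
Hence $\varphi^{-1}$ is continuous, and
$y\mapsto\varphi^{-1}(y)\otimes x$ is a continuous morphism that is a
right inverse of $\pi$.
\end{proof}

\begin{proposition}\label{slice}
If $H$ is a projective irreducible Hermitian module and
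$0\ne\xi\in H$, then $\ran(M_\xi)\ne0$.
\end{proposition}

\begin{proof}
Let $\rho\colon H\to A_+\Ptens H$ be a morphism that is a right inverse
of $\pi$. Fix an orthonormal basis $(\eta_i)$ of $H$, and define
continuous morphisms $\sigma_i\colon A_+\Ptens H\to A_+$ by
$\sigma_i(a\otimes\zeta)=\langle\zeta,\eta_i\rangle a$. Then
\[
w=\sum\nolimits_i\sigma_i(w)\otimes\eta_i\qquad(w\in A_+\Ptens H).
\]
Indeed, this holds for elementary tensors, and the finite partial sums
are given by the equicontinuous operators $1\otimes Q$, where $Q$ is an
orthogonal projection of $H$.

As $\rho(\xi)\ne0$, some $b=\sigma_i(\rho(\xi))$ is non-zero. The
morphism $\sigma_i\rho$ carries the relations $\xi\in A\cdot\xi$ and
$M_\xi\cdot\xi=0$ to $b\in Ab\subset A$ and $M_\xi b=0$.
\end{proof}

\subsection{The structure theorem}
Conditions (i)--(xii) below are those of \cite[Theorem~3.24]{PS}, with
the same numbering. Condition (xiii) is the additional one.

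\begin{theorem}\label{main}
For a locally $C^*$-algebra $A$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] every irreducible Hermitian module is projective;
\item[\rm(ii)] $A$ has dense socle;
\item[\rm(iii)] each minimal closed two-sided ideal of $A$ is
topologically $*$-isomorphic to an elementary $C^*$-algebra, and $A$ is
the direct topological sum of these ideals;
\item[\rm(iv)] $A$ is an annihilator algebra;
\item[\rm(v)] $A=J\oplus(\ran(J))^*=K\oplus(\lan(K))^*$ for all closed
left ideals $J$ and closed right ideals $K$, the projections onto the
summands being continuous;
\item[\rm(vi)] $A$ is dual;
\item[\rm(vii)] $A$ is complemented;
\item[\rm(viii)] $A$ is left quasi-complemented;
\item[\rm(ix)] each closed modular maximal left ideal $M$ satisfies
$A=M\oplus L$ for some closed left ideal $L$;
\item[\rm(x)] a left ideal is closed, modular and maximal if and only
if it equals $A(1-e)$ for a minimal idempotent $e$;
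\item[\rm(xi)] every irreducible barrelled topological module is
projective;
\item[\rm(xii)] $A$ is a topologically modular annihilator algebra;
\item[\rm(xiii)] every irreducible topological module is projective.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemmas \ref{idem} and \ref{max}, each of (ix), (x) and (xii) is
equivalent to
\begin{itemize}
\item[$(*)$] \emph{every closed modular maximal left ideal is $A(1-e)$
for some minimal projection~$e$,}
\end{itemize}
because $A(1-e)$ has the closed complement $Ae$ and is annihilated on
the right by $e$. The remaining conditions lie on three cycles:
\begin{gather*}
(*)\Rightarrow\text{(xiii)}\Rightarrow\text{(xi)}\Rightarrow\text{(i)}
\Rightarrow\text{(iv)}\Rightarrow\text{(v)}\Rightarrow\text{(vii)}
\Rightarrow\text{(viii)}\Rightarrow(*),\\
\text{(v)}\Rightarrow\text{(vi)}\Rightarrow\text{(iv)}
\Rightarrow\text{(v)},\qquad
(*)\Rightarrow\text{(iii)}\Rightarrow\text{(ii)}\Rightarrow(*).
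\end{gather*}
The implications (xiii)\imp(xi)\imp(i), (vii)\imp(viii) and
(vi)\imp(iv) are immediate.

\smallskip
$(*)$\imp(xiii) Apply Lemma~\ref{vector}(i) and Proposition~\ref{proj}.

\smallskip
(i)\imp(iv) A proper closed left ideal $J$ lies in some $M_\xi$ as in
Lemma~\ref{vector}(ii), and $\ran(J)\supset\ran(M_\xi)\ne0$ by
Proposition~\ref{slice}.

\smallskip
(iv)\imp(v) For $b\in J$ and $c\in J^\perp$ we have $cb^*=0$, so
\[
p(b)^2=p((b+c)b^*)\le p(b+c)\,p(b)\qquad(p\in P).
\]
Thus $p(b)\le p(b+c)$, and in the same way $p(c)\le p(b+c)$. So addition
is a topological isomorphism of the complete space $J\times J^\perp$
onto the left ideal $L=J+J^\perp$, which is therefore closed. If $La=0$,
then $a^*\in J^\perp\subset L$, whence $a^*a=0$. Thus $\ran(L)=0$, and
$L=A$.

\smallskip
(v)\imp(vi), (vii) By \eqref{perp}, $J^{\perp\perp}$ contains $J$ and
meets $J^\perp$ in zero. As $A=J+J^\perp$, it follows that
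$J^{\perp\perp}=J$. So $A$ is dual, and it is complemented with
$J^q=J^\perp$.

\smallskip
(viii)\imp$(*)$ We have $A^q=A\cap A^q=0$, and $q$ is injective. So
$M^q\ne0$ for each closed modular maximal left ideal $M$. Hence
$A=M\oplus M^q$, and Lemma~\ref{max} applies.

\smallskip
$(*)$\imp(iii) Let $I$ be the topological sum of the ideals $I_e$, where
$e$ runs over the minimal projections. If $I\ne A$, then
Lemma~\ref{vector} and $(*)$ give $I\subset A(1-e)$ for some such $e$.
This is impossible, since $e\in I$. So $I=A$.

By Lemma~\ref{elem}(ii), each $I_e$ is elementary, and hence is a
minimal closed two-sided ideal. Distinct minimal closed two-sided ideals
have zero intersection, and so zero product. One that differed from
every $I_e$ would annihilate $I=A$, so there are no others. Finally, if
$a\in I_e$ lies in the topological sum of the remaining ones, then
$I_ea=0$. So $a^*a=0$, and the sum is direct.

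\smallskip
(iii)\imp(ii) Let $I\cong\K(H)$ be one of the summands, and let $e\in I$
correspond to a rank-one projection. Then $eAe=eIe=\CC e$, so
$e\in\Soc(A)$ by Lemma~\ref{idem}. Such elements $e$ span a dense
subspace of $I$.

\smallskip
(ii)\imp$(*)$ A closed modular maximal left ideal $M$ cannot contain the
dense socle, so some minimal left ideal $L$ is not contained in $M$.
Then $A=M\oplus L$, and Lemma~\ref{max} applies.
\end{proof}

\begin{remark}\label{credit}
Several ingredients are known.
\begin{itemize}
\item That a proper closed left ideal of a locally $C^*$-algebra lies in
a closed modular maximal one (Lemma~\ref{vector}) is the Krull property
of \cite{Har03}. In \cite{PS}, irreducible representations are used to
separate only a two-sided ideal, the closure of the socle.
\item Lemma~\ref{idem} is classical \cite[\S30]{BD}. So is the inner
product of Lemma~\ref{elem}(i); see \cite[Theorem~4.10.3]{Ric} and
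\cite[Proposition~3.20]{PS}, where the projectivity of $Ae$ is also
shown.
\item Obtaining morphisms into $A$ by slicing $\rho$, as in
Proposition~\ref{slice}, is Selivanov's device; see
\cite[Lemma~1.4]{Sel} and \cite[Proposition~3.18]{PS}.
\item The argument for (iv)\imp(v) is that of \cite[Lemma~2.3]{PS},
which goes back to \cite[\S25.2]{Nai} and \cite{Har05}.
\item Lemma~\ref{max}, apart from the self-adjointness of $e$, and the
deductions from (v) and (viii) follow the proof of
\cite[Theorem~3.24]{PS}.
\end{itemize}
The simplification consists in the direct implication (i)\imp(iv), the
derivation of (iii) from $(*)$ and Lemma~\ref{elem}(ii), and the
estimate in Proposition~\ref{proj}.
\end{remark}

\end{document}
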